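\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\eps{\varepsilon}
\def\bbC{\mathbb C}
\def\bbN{\mathbb N}
\def\bbQ{\mathbb Q}
\def\bbT{\mathbb T}
\def\bbZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
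\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}

\begin{document}
\baselineskip 18pt

\title[Irreducible decompositions preserving spectral type]
{Semigroups of Partial Isometries and Irreducible Decompositions Preserving Spectral Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Partial isometry, semigroup, direct integral, factor representation, maximal abelian subalgebra, quasi-orbit}
\subjclass[2020]{47D03, 46L45, 46L10, 22D10, 22A25}

\begin{abstract}
A self-adjoint semigroup of partial isometries acts by generalized weighted composition operators over a measure space, but its irreducible components may act over measures singular to the given one. We determine when a countable such semigroup can be decomposed without changing the measure class. This is always possible if it generates a factor. The reason is a general theorem: a factor representation of type II or III of a separable $C^*$-algebra is a direct integral of irreducible representations, each unitarily equivalent to it on every member of a prescribed sequence of type I subalgebras. It follows that, up to multiplicity, the irreducible representations and the factor representations of a second countable locally compact group have the same restrictions to a type I subgroup. We also obtain a Gelfand--Raikov theorem for twisted ergodic discrete measured groupoids, and irreducible decompositions for factor representations of Polish groups generated by countably many abelian subgroups.
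\end{abstract}

\maketitle

\section{Introduction}

By the reduction theory of von Neumann and Mautner, every countable self-adjoint set of operators on a separable Hilbert space is a direct integral of irreducible sets. Outside type I the decomposition is far from unique, and the components can look very different from the original. Our aim is to find out how much of the spatial structure can be retained.

The question is natural for self-adjoint semigroups of partial isometries. Popov and Radjavi~\cite{PR13} showed that the projections of such a semigroup determine a measure space $(\Omega,\mu)$, over which every member acts as a weighted composition operator times a field of unitaries. (For semigroups that are not self-adjoint, see~\cite{BMPR16}.) One would like to decompose the semigroup into irreducible ones with the same measure space and the same transformations. For an example, let the characteristic functions of rational arcs act on the first factor of $L^2(\bbT)\otimes\ell^2(\bbZ)$, and adjoin $V\otimes W$ and its inverse, where $V$ is an irrational rotation and $W$ is the bilateral shift. If we decompose along the orbits of the rotation, we get irreducible semigroups over purely atomic measures, and Lebesgue measure is lost. If we diagonalize $W$ instead, we get irreducible semigroups on $L^2(\bbT)$, and it is kept. The second decomposition relies on the commutativity of~$\bbZ$. We show that one like it exists precisely when the centre of the generated von Neumann algebra is independent of $L^\infty(\Omega,\mu)$ (Theorem~\ref{semigroups}).

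The same issue is an old one for groups of unitaries. Mackey's paper~\cite{Mac58} begins by asking which representations of a closed subgroup $K$ are restrictions of irreducible representations of the whole group. If $K$ is normal and of type I, such a restriction is given by an ergodic quasi-invariant measure class on $\widehat K$, called a quasi-orbit. Ramsay~\cite{Ram76} identified the representations lying over a quasi-orbit with the projective representations of a measured groupoid. An example of Moore (\cite{AM66}; see \cite[Section~10]{Ram76}) shows that there may be no irreducible ones, because even the decomposition into factor representations can leave the quasi-orbit. We prove that this is the only thing that can go wrong.

Both results come from Theorem~\ref{main}, whose principal case is the following.

\medskip
\noindent\emph{Let $\pi$ be a factor representation of type {\rm II} or {\rm III} of a separable $C^*$-algebra, and let $C_1,C_2,\dots$ be $C^*$-subalgebras of type~{\rm I}. Then $\pi$ is a direct integral of irreducible representations $\pi_y$ such that $\pi_y|_{C_k}$ is unitarily equivalent to $\pi|_{C_k}$ for all $y$ and~$k$.}
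\medskip

\noindent For instance, any countably many self-adjoint elements can all keep their spectral measure classes and multiplicities. Nothing is assumed about the position of the subalgebras. The theorem shows that every quasi-orbit of an open normal type I subgroup carries an irreducible representation (Corollary~\ref{mackey}), and that every $2$-cocycle on an ergodic discrete measured groupoid has irreducible projective representations (Corollary~\ref{groupoids}). It also produces irreducible decompositions for many groups that are not locally compact, where the classical theory does not yield continuous components (Corollary~\ref{polish}).

The closest earlier work is due to Popa. For a II$_1$ factor in standard form and a single subalgebra, his coarse decomposition theorem \cite[Corollary~1.2]{Po21a} gives a decomposition whose components are normal on the subalgebra. In that setting he allows any subalgebra of uniformly infinite index. We follow his method of building a maximal abelian algebra from successively finer partitions with summable errors \cite{Po81,Po21a}, and we test maximality in the predual, as in \cite[Section~4]{Po21b}. The flatness theorem of \cite[Section~5]{Po21b} makes finitely many normal states nearly agree on a maximal abelian subalgebra of any factor not of type~I. Our main new step is Proposition~\ref{one-step}, which controls an entire abelian algebra in norm, in factors that have no trace.

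All Hilbert spaces below are complex and separable, and all von Neumann algebras act on such spaces and contain the identity~$I$. We write $N\vee B$ for the von Neumann algebra generated by $N$ and~$B$, and \emph{masa} for maximal abelian von Neumann subalgebra. A \emph{partition} is a finite family of mutually orthogonal projections with sum~$I$. A state $\varphi$ is \emph{carried} by a projection $e$ if $\varphi(e)=1$. The functional $x\mapsto\omega(pxp)$ is denoted by $p\omega p$. By \emph{Mazur's theorem} we mean that a convex subset of a Banach space has the same weak and norm closures.

Our references are \cite{Dix77,Tak1,Tak2} for operator algebras and direct integrals, and \cite{Kec95} for descriptive set theory.

\section{Refining partitions in a factor}

This section constructs a masa in a factor which is independent of given abelian subalgebras of the commutant (Theorem~\ref{masa}). We rely on two known facts about factors that are not of type~I. The first is due to Haagerup and St\o rmer. Recall that the \emph{centralizer} of a state $\theta$ consists of the elements $a$ with $\theta(ax)=\theta(xa)$ for all~$x$.

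\begin{theorem}\label{HS}\cite[Theorem~11.1]{HS90}
A factor that is not of type {\rm I} has a faithful normal state whose centralizer is of type~{\rm II}$_1$.
\end{theorem}

The second is a form of excision.

\begin{lemma}\label{excision}
Let $\psi$ be a state on a factor $M$ that is not of type~{\rm I}. For every finite $F\subseteq M$ and $\delta>0$ there is a non-zero projection $e\in M$ with $\norm{eae-\psi(a)e}<\delta$ for all $a\in F$.
\end{lemma}
\begin{proof}
The $C^*$-algebra $M$ is prime and antiliminal, so every state on it is a weak$^*$ limit of pure states \cite[11.2.4]{Dix77}. Such a limit can be excised \cite[Proposition~2.3]{AAP86}: there is $h\ge0$ of norm one with $\norm{h(a-\psi(a))h}<\delta/4$ for $a\in F$. The spectral projection $e$ of $h$ for $[\frac12,1]$ has the form $kh=hk$ with $\norm k\le2$, and so it has the required property.
\end{proof}

In the next three statements, $C=L^\infty(X)$ is an abelian von Neumann algebra and $C_*=L^1(X)$ is its predual. The commutativity of $C$ enters through the following lemma.

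\begin{lemma}\label{fourier}
Let $R$ be a von Neumann algebra of type {\rm II}$_1$, let $q_1,\dots,q_n$ be a partition into equivalent projections, and let $\Psi:R\to C_*$ be a positive linear map. For every $\delta>0$ there is a partition $p_1,\dots,p_n$ into equivalent projections such that $p_lq_jp_l=\frac1np_l$ for all $j,l$, and
$$
\sum_{l=1}^n\bignorm{\Psi(p_l)-\tfrac1n\Psi(I)}<\delta.
$$
\end{lemma}
\begin{proof}
Let $r$ be a large multiple of~$n$. There is a unital copy of $M_n(\bbC)\otimes M_r(\bbC)$ in $R$ with $q_j=E_{jj}\otimes I$. Let $v\in M_n(\bbC)$ be the cyclic shift, and let $w\in M_r(\bbC)$ be a unitary having each $n$-th root of unity as an eigenvalue of multiplicity $r/n$. For a unitary $g\in M_r(\bbC)$ put $u_g=v\otimes gwg^*$.

Let $h=\Psi(I)$ and $0<m<n$. For almost every $s\in X$, the map $a\mapsto\Psi(a)(s)$ is a positive functional of norm $h(s)$ on our matrix algebra. Hence $\Psi(v^m\otimes a)(s)=\operatorname{Tr}(T_sa)$ for a matrix $T_s$ whose trace norm, and so also its Hilbert--Schmidt norm, is at most~$h(s)$. The matrix $w^m$ has trace zero and Hilbert--Schmidt norm $\sqrt r$. Since the unitary group acts irreducibly by conjugation on the matrices of trace zero, the Schur orthogonality relations give
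$$
\int\abs{\Psi(u_g^m)(s)}^2\,dg\le\frac{r}{r^2-1}\,h(s)^2 .
$$
Apply the Cauchy--Schwarz inequality, integrate over $s$, and sum over~$m$. If $r$ is large enough, we find $u=u_g$ with
$$
\sum_{m=1}^{n-1}\norm{\Psi(u^m)}\le(n-1)\Bigl(\frac r{r^2-1}\Bigr)^{1/2}\norm{\Psi(I)}<\delta.
$$
Let $\zeta$ be a primitive $n$-th root of unity. The spectral projections $p_l=\frac1n\sum_{m=0}^{n-1}\zeta^{lm}u^m$ of $u$ all have rank $r$, and they satisfy the asserted inequality. Conjugation by $u$ permutes the $q_j$ cyclically, so $p_lq_jp_l$ does not depend on~$j$. Therefore it equals~$\frac1np_l$.
\end{proof}

Our next step is to move a state onto a very small projection in a way that $C$ can hardly detect.

\begin{lemma}\label{shrink}
Let $M$ be a factor that is not of type {\rm I}, and let $\Theta:C\to M$ be a normal positive map. Suppose that $\varphi$ is a normal state carried by a projection~$e$, that $\chi$ is a normal positive functional on~$M$, and that $\delta>0$. Then there are a projection $f\le e$ and a normal state $\varphi'$ carried by $f$ such that
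$$
\chi(f)<\delta\quad\mbox{and}\quad\norm{(\varphi'-\varphi)\circ\Theta}<\delta.
$$
\end{lemma}
\begin{proof}
Let $\Sigma$ be the convex set of singular states $\sigma$ on $M$ for which $\sigma\circ\Theta$ is normal.

{\it Claim 1}. Every non-zero projection $g\in M$ carries a member of~$\Sigma$.

By Theorem~\ref{HS}, the factor $gMg$ has a faithful normal state $\theta$ whose centralizer $R$ is of type~II$_1$. Extend $\theta$ to $M$ by $\theta(x)=\theta(gxg)$. The formula $\Psi(a)=\theta(a\Theta(\cdot))$ defines a positive map $\Psi:R\to C_*$. If $p\in R$ is a non-zero projection, then $\theta_p=\theta(p\,\cdot)/\theta(p)$ is a normal state carried by~$p$, and $\theta_p\circ\Theta=\Psi(p)/\theta(p)$.

Start with $p_0=g$, and apply Lemma~\ref{fourier} with $n=2$ to the successive algebras $p_kRp_k$. As $\theta$ is a trace on~$R$, we obtain projections $p_0\ge p_1\ge\cdots$ in $R$ with
$$
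\theta(p_k)=2^{-k}\quad\mbox{and}\quad\norm{(\theta_{p_{k+1}}-\theta_{p_k})\circ\Theta}<2^{-k}.
$$
Let $\sigma$ be a weak$^*$ cluster point of the states $\theta_{p_k}$. It is carried by every $p_k$, and $p_k\downarrow0$, so it is singular. The functional $\sigma\circ\Theta$ is the norm limit of the $\theta_{p_k}\circ\Theta$, so it is normal.

{\it Claim 2}. There is $\sigma\in\Sigma$ carried by $e$ with $\norm{(\sigma-\varphi)\circ\Theta}<\delta/2$.

Let $a\in eMe$ be self-adjoint. Applying {\it Claim~1} to its spectral projections in $eMe$, we see that the supremum of $\sigma(a)$, over those $\sigma\in\Sigma$ that are carried by~$e$, is at least $\varphi(a)$. By the Hahn--Banach theorem, $\varphi$ is the weak$^*$ limit of a net $(\sigma_\alpha)$ of such states. The functionals $\sigma_\alpha\circ\Theta$ lie in $C_*$ and converge weakly there to $\varphi\circ\Theta$. Mazur's theorem now gives the claim.

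Since $\sigma$ is singular, every non-zero projection dominates a non-zero projection on which $\sigma$ vanishes \cite[Theorem~III.3.8]{Tak1}. So $e$ is an orthogonal sum of such projections. Removing finitely many of them from $e$, we get $f\le e$ with $\sigma(f)=1$ and $\chi(f)<\delta$. The normal states carried by $f$ form a convex set whose weak$^*$ closure contains~$\sigma$. A second application of Mazur's theorem in $C_*$ gives one of them, $\varphi'$, with $\norm{(\varphi'-\sigma)\circ\Theta}<\delta/2$.
\end{proof}

The following proposition is the inductive step of the construction. Its first inequality will lead to maximality, and its second to independence.

\begin{proposition}\label{one-step}
Let $P$ be a factor that is not of type~{\rm I}, let $\rho$ be a normal state on~$P$, and let $\omega$ be a hermitian normal functional with $\omega(I)=0$. Let $\Psi:P\to C_*$ be a positive linear map such that the functional $b\mapsto\Psi(b)(I)$ is normal. For every $\eps>0$ there is a partition $(p_i)$ in $P$ with
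$$
\sum_i\norm{p_i\omega p_i}<\eps\quad\mbox{and}\quad\sum_i\norm{\Psi(p_i)-\rho(p_i)\Psi(I)}<\eps.
$$
\end{proposition}
\begin{proof}
It suffices to prove this with some numbers $\lambda_i$ in place of $\rho(p_i)$. Indeed, that version, applied to $\Psi\oplus\rho:P\to(C\oplus\bbC)_*$, makes $\sum_i\abs{\rho(p_i)-\lambda_i}$ small as well.

Suppose first that $P$ is finite, with trace~$\tau$. Then $\omega=\tau(k\,\cdot)$ for a self-adjoint $k\in L^1(P,\tau)$ with $\tau(k)=0$. By the spectral theorem there is $k_0=\sum_jt_jq_j$ with $\norm{k-k_0}_1<\eps$, where $(q_j)$ is a partition into equivalent projections and $\sum_jt_j=0$. The partition given by Lemma~\ref{fourier} satisfies $p_ik_0p_i=0$. Hence $\sum_i\norm{p_ikp_i}_1\le\norm{k-k_0}_1<\eps$, and we are done.

From now on $P$ is infinite. Choose a faithful normal state some multiple of which dominates $\abs\omega$ and $\Psi(\cdot)(I)$. Let $P$ act on the GNS space of this state, with cyclic and separating unit vector~$\xi$, and put $M=P'$. By the Radon--Nikodym theorem for the commutant, there are a self-adjoint $c\in M$ and a positive linear map $\Theta:C\to M$ such that
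$$
\omega(b)=\ip{bc\xi}{\xi},\qquad\Psi(b)(x)=\ip{b\Theta(x)\xi}{\xi}\qquad(b\in P,\ x\in C).
$$
The map $\Theta$ is normal, because $\ip{\Theta(x)b\xi}{b\xi}=\Psi(b^*b)(x)$. After rescaling $\omega$ and~$\Psi$, we have $\norm c\le1$ and $\norm\Theta\le1$.

For a vector $\eta$, write $\psi_\eta$ for its vector functional on~$M$, and let $\psi=\psi_\xi$. Thus $\psi(c)=0$. Every normal positive functional on $M$ is of the form $\psi_\eta$, and we define
$$
\Delta(\psi_\eta)=\sup\{\abs{\ip{bc\eta}{\eta}}:b\in P,\ \norm b\le1\}.
$$
This depends only on the functional, since two vectors giving the same functional are mapped to each other by a partial isometry in $P$ and its adjoint. Let $\Gamma$ be the set of normal states $\varphi$ on $M$ with
$$
\Delta(\varphi)<\eps\quad\mbox{and}\quad\norm{(\varphi-\psi)\circ\Theta}<\eps .
$$
For each $n$, the infinite factor $P$ contains isometries $v_1,\dots,v_n$ whose range projections form a partition. For vectors $\eta_j$ and numbers $\lambda_j\ge0$,
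\begin{equation}\label{mix}
\eta=\sum_j\sqrt{\lambda_j}\,v_j\eta_j\quad\mbox{satisfies}\quad\psi_\eta=\sum_j\lambda_j\psi_{\eta_j}.
\end{equation}

{\it Claim 1}. The state $\psi$ is in the weak closure of $\Gamma$ in~$M_*$.

For finite $F\subseteq M$ and $\delta>0$, let $\Lambda(F,\delta)$ be the set of normal states carried by some projection as in Lemma~\ref{excision}. These sets are non-empty, they shrink as $F$ grows and $\delta$ decreases, and the members of $\Lambda(F,\delta)$ are within $\delta$ of $\psi$ on~$F$. So $\psi$ is in the weak closure of each of them.

Fix $F$ containing $c$, and $\delta<\eps/2$. By Mazur's theorem there is a convex combination with $\norm{\psi-\sum_{j=1}^n\lambda_j\varphi_j}<\delta$, where the normal state $\varphi_j$ is carried by a projection $e_j$ such that $\norm{e_jae_j-\psi(a)e_j}<\delta$ for $a\in F$. For $k=1,\dots,n$ in turn, apply Lemma~\ref{shrink} to $\varphi_k$, $e_k$ and $\chi=\sum_{j<k}\varphi'_j(c\,\cdot\,c)$. This gives projections $f_k\le e_k$ and states $\varphi'_k=\psi_{\eta_k}$ with
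$$
f_k\eta_k=\eta_k,\qquad\norm{(\varphi_k'-\varphi_k)\circ\Theta}<\delta,\qquad\norm{f_kc\eta_j}<\delta/n\quad(j<k).
$$
The state $\varphi=\sum_j\lambda_j\varphi_j'$ is within $\delta$ of $\psi$ on~$F$, and $\norm{(\varphi-\psi)\circ\Theta}<2\delta$. To estimate $\Delta(\varphi)$, use the vector $\eta$ of~\eqref{mix}. If $b\in P$ is a contraction, then so is $b_{kj}=v_k^*bv_j\in P$, and
$$
\ip{bc\eta}{\eta}=\sum_{j,k}\sqrt{\lambda_j\lambda_k}\,\ip{b_{kj}c\eta_j}{\eta_k}.
$$
The operator $b_{kj}$ commutes with $c$, $f_j$ and~$f_k$. So the inner product on the right has modulus at most $\norm{f_jcf_j}<\delta$ if $j=k$, at most $\norm{f_kc\eta_j}$ if $j<k$, and at most $\norm{f_jc\eta_k}$ if $j>k$. Since $(\sum_j\sqrt{\lambda_j})^2\le n$, we get $\Delta(\varphi)\le2\delta$. Thus $\varphi\in\Gamma$, which proves the claim.

{\it Claim 2}. If $\eta$ is a unit vector and $\norm{\psi_\eta-\psi}<\eps^2$, then $\norm{u\eta-\xi}<\eps$ for some unitary $u\in P$.

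By the Powers--St\o rmer--Araki inequality \cite[Theorem~IX.1.2]{Tak2}, there is a vector $\eta_0$ with $\psi_{\eta_0}=\psi_\eta$ and $\norm{\eta_0-\xi}^2\le\norm{\psi_\eta-\psi}$. Then $\eta_0=v\eta$ for a partial isometry $v\in P$, and $\operatorname{Re}\ip{v\eta}{\xi}>1-\eps^2/2$. By the Russo--Dye theorem, $v$ is a norm limit of convex combinations of unitaries in~$P$. Hence some unitary satisfies the same inequality, as required.

We can now finish the proof. By {\it Claim~1} and Mazur's theorem, there is a convex combination of states $\varphi_i=\psi_{\eta_i}\in\Gamma$ with $\norm{\psi-\sum_i\lambda_i\varphi_i}<\eps^2$. Form $\eta$ as in~\eqref{mix}, take $u$ from {\it Claim~2}, and put
$$
\zeta=u\eta,\qquad p_i=uv_iv_i^*u^*,\qquad d_i=\norm{p_i(\xi-\zeta)}\,(\norm{p_i\xi}+\norm{p_i\zeta}).
$$
Then $\psi_{p_i\zeta}=\lambda_i\varphi_i$, and $\sum_id_i<2\eps$ by the Cauchy--Schwarz inequality. We have $\norm{p_i\omega p_i}=\Delta(\psi_{p_i\xi})$ and $\Psi(p_i)=\psi_{p_i\xi}\circ\Theta$. Replacing $p_i\xi$ by $p_i\zeta$ changes each of these by at most~$d_i$. Therefore
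$$
\norm{p_i\omega p_i}\le\lambda_i\eps+d_i\quad\mbox{and}\quad\norm{\Psi(p_i)-\lambda_i\Psi(I)}\le\lambda_i\eps+d_i .
$$
Both sums are less than $3\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{definition}
Commuting von Neumann algebras $N$ and $B$ are \term{independent} if the map $x\otimes b\mapsto xb$ extends to an isomorphism of $N\vt B$ onto $N\vee B$.
\end{definition}

For abelian algebras this says that the joint spectral measure is equivalent to the product of the two spectral measures. By the GNS construction, independence holds whenever $N\vee B$ has a faithful normal state with $\varphi(xb)=\varphi(x)\varphi(b)$ for all $x\in N$ and $b\in B$.

\begin{theorem}\label{masa}
Let $P$ be a factor on $\cH$ that is not of type~{\rm I}, and let $D_1,D_2,\dots$ be abelian von Neumann subalgebras of~$P'$. Then $P$ has a masa $B$ such that, for every~$k$, the algebras $D_k$ and $B$ are independent and $(D_k\vee B)'$ is properly infinite.
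\end{theorem}
\begin{proof}
Write $D_k=L^\infty(X_k,\mu_k)$, where $\mu_k$ is a probability measure. Fix a faithful normal state $\rho$ on~$P$ and a dense sequence $(\xi_n)$ in~$\cH$. Fix also a sequence $(\omega_n)$ of hermitian normal functionals on $P$, every tail of which is dense among such functionals. For $\xi,\eta\in\cH$ define
$$
\Psi^k_{\xi,\eta}:P\to L^1(X_k,\mu_k),\qquad\Psi^k_{\xi,\eta}(b)(x)=\ip{xb\xi}{\eta}\quad(x\in D_k).
$$
We omit zero projections from partitions. If $\Psi$ is one of these maps and the partition $\cQ$ refines~$\cP$, let
$$
d_\Psi(\cP,\cQ)=\sum_{p\in\cP}\ \sum_{q\in\cQ,\,q\le p}\Bigl\lVert\Psi(q)-\frac{\rho(q)}{\rho(p)}\Psi(p)\Bigr\rVert .
$$

We construct partitions $\cP_n$ in $P$ and finite lists $\cL_n$ of these maps, starting with $\cP_1=\{I\}$ and $\cL_0=\emptyset$. Suppose $\cP_n$ and $\cL_{n-1}$ are given, and let $p\in\cP_n$. The algebra $D_k$ acts faithfully on $p\cH$, because $P'$ is a factor. Its commutant there contains $pPp$, and hence unital matrix algebras of every size. So $D_k$ acts on $p\cH$ as it does on $L^2(X_k,\ell^2)$. Take orthogonal constant functions of norm $\rho(p)^{1/2}$ in this space, and sum over~$p$. For each $k\le n$ this gives vectors $\eta_1,\dots,\eta_n$, depending on $k$ and~$n$, with
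\begin{equation}\label{gram}
\ip{xp\eta_i}{\eta_j}=\delta_{ij}\,\rho(p)\int x\,d\mu_k\qquad(x\in D_k,\ p\in\cP_n).
\end{equation}
Obtain $\cL_n$ by appending to $\cL_{n-1}$ the maps $\Psi^k_{\xi_i,\xi_i}$ and $\Psi^k_{\eta_i,\eta_j}$ for $i,j,k\le n$.

By polarization, the members of $\cL_n$ are linear combinations of finitely many positive maps $\Psi^k_{\xi,\xi}$. In each factor $pPp$, $p\in\cP_n$, apply Proposition~\ref{one-step} to the direct sum of these positive maps, the state $\rho/\rho(p)$, and the functional $\omega_n-\frac{\omega_n(p)}{\rho(p)}\rho$. We get a refinement $\cP_{n+1}$ of $\cP_n$ and real numbers $t_q$ such that
\begin{equation}\label{errors}
\sum_{q\in\cP_{n+1}}\norm{q(\omega_n-t_q\rho)q}<2^{-n},\qquad\sum_{\Psi\in\cL_n}d_\Psi(\cP_n,\cP_{n+1})<2^{-n}.
\end{equation}
Let $B$ be the von Neumann algebra generated by all the~$\cP_n$. Write $B=L^\infty(Y,\nu)$, where $\nu$ represents $\rho|_B$.

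{\it Claim 1}. $B$ is a masa in~$P$.

Let $b\in B'\cap P$ be positive. The functional $a\mapsto\rho(ab)$ on $B$ lies between $0$ and $\norm b\rho$. So there is $b_0\in B$ such that $b_1=b-b_0$ satisfies $\rho(ab_1)=0$ for all $a\in B$. Then
$$
\abs{\omega_n(b_1)}=\Bigl\lvert\sum_{q\in\cP_{n+1}}(\omega_n-t_q\rho)(qb_1q)\Bigr\rvert\le2^{-n}\norm{b_1}
$$
for every~$n$. By the choice of $(\omega_n)$, this forces $b_1=0$.

{\it Claim 2}. The map $x\otimes b\mapsto xb$ extends to a normal representation of $L^\infty(X_k\times Y,\mu_k\times\nu)$.

For $\Psi=\Psi^k_{\xi,\eta}\in\cL_n$ consider the integrable functions
$$
F^\Psi_m=\sum_{p\in\cP_m}\rho(p)^{-1}\,\Psi(p)\otimes p
$$
on $X_k\times Y$. We have $\norm{F^\Psi_{m+1}-F^\Psi_m}_1=d_\Psi(\cP_m,\cP_{m+1})$. By~\eqref{errors}, they converge in $L^1$ to a function $F^\Psi$, and
\begin{equation}\label{tail}
\sum_{\Psi\in\cL_n}\norm{F^\Psi-F^\Psi_n}_1\le2^{1-n}.
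\end{equation}
The identity
\begin{equation}\label{kernel}
\ip{xb\xi}{\eta}=\int(x\otimes b)F^\Psi\,d(\mu_k\times\nu)\qquad(x\in D_k)
\end{equation}
holds for $b$ in any $\cP_m$, and so for all $b\in B$. The product map is a representation of the commutative $C^*$-algebra $D_k\otimes B$, which is weak$^*$ dense in $L^\infty(X_k\times Y)$. By~\eqref{kernel}, its vector functionals at the dense set of vectors $\xi_i$ have normal extensions. Hence the representation has a normal extension too.

{\it Claim 3}. This representation is faithful and has uniform infinite multiplicity.

By {\it Claim~2}, $\cH$ is a direct integral over $(X_k\times Y,\mu_k\times\nu)$ of spaces $\cH_{s,y}$, some of which might be zero. In these terms \eqref{kernel} says that $F^\Psi(s,y)=\ip{\xi(s,y)}{\eta(s,y)}$. For $n\ge k$, let $G(s,y)$ be the Gram matrix of the vectors $\eta_1(s,y),\dots,\eta_n(s,y)$ chosen at stage~$n$. From \eqref{gram} and~\eqref{tail},
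$$
\int\sum_{i,j}\abs{G_{ij}-\delta_{ij}}\,d(\mu_k\times\nu)\le2^{1-n}.
$$
So $G(s,y)$ is invertible, and $\dim\cH_{s,y}\ge n$, outside a set of measure at most $2^{1-n}$. Therefore almost every $\cH_{s,y}$ is infinite-dimensional. This proves the claim and the theorem.
\end{proof}

\section{The decomposition}

We now prove the decomposition theorem, and then apply it to semigroups of partial isometries and to groups. The algebras and semigroups involved need not be separable. When we write $\pi=\int_Y^\oplus\pi_y\,d\nu(y)$, we mean that $(Y,\nu)$ is a standard probability space, that every $\pi_y$ is a representation of the \emph{whole} object, and that for each element $a$ the field $\pi_y(a)$ is measurable and has integral~$\pi(a)$.

\begin{theorem}\label{main}
Let $N_1,N_2,\dots$ be von Neumann algebras of type {\rm I} on~$\cH$. Let $\cA$ be the $C^*$-algebra generated by them and by countably many further operators, and let $M=\cA''$. The following are equivalent:
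\begin{enumerate}
\item the centre of $M$ is independent of every $N_k$;
\item some masa of $M'$ is independent of every $N_k$;
\item the identity representation of $\cA$ is a direct integral of irreducible representations~$\pi_y$, each of which is faithful and normal on every~$N_k$.
\end{enumerate}
In particular, they all hold if $M$ is a factor. If they hold and $M$ has no type {\rm I} summand, the $\pi_y$ can be chosen so that $\pi_y|_{N_k}$ is unitarily equivalent to the identity representation of $N_k$ for all $y$ and~$k$.
\end{theorem}

We first explain what independence means for a direct integral.

\begin{lemma}\label{disintegrate}
Let $\cA$ be as in Theorem~\ref{main}, and let $\cH=\int_Y^\oplus\cH_y\,d\nu(y)$ have diagonal algebra $B\subseteq\cA'$.
\begin{enumerate}
\item If the identity representation of $N_k$ is an integral of faithful normal representations on the~$\cH_y$, then $N_k$ and $B$ are independent.
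\item If $B$ is independent of every $N_k$, then, after a null set is removed from~$Y$, the identity representation of $\cA$ is an integral of representations $\pi_y$ on the $\cH_y$ that are faithful and normal on every~$N_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $N=N_k$, and let $\widetilde N=\{x\otimes I:x\in N\}$ act on $\cK=\cH\otimes\ell^2$.

(1) The infinite multiple of a faithful normal representation of $N$ is unitarily equivalent to $x\mapsto x\otimes I$. Intertwining can be checked on a countable generating set, so the Jankov--von Neumann selection theorem \cite[18.1]{Kec95} gives a measurable field of such unitary equivalences. It identifies the infinite multiple of $N\vee B$ with $\widetilde N\vt B$ on $L^2(Y,\cK)$, and it respects both subalgebras.

(2) The normal representation of $N\vt B$ on $\cH$ embeds in the one on $L^2(Y,\cK)$, by an isometry~$W$. Since $W$ intertwines the diagonal algebras, it is an integral of isometries~$W_y$. Almost every $e_y=W_yW_y^*$ belongs to $\widetilde N'$. So $\pi_{k,y}(x)=W_y^*(x\otimes I)W_y$ defines normal representations of $N$ whose integral is the identity representation. Let $\{u_n\}$ be a countable strongly dense subgroup of the unitary group of~$\widetilde N'$. The projection $\bigvee_nu_nWW^*u_n^*$ is central in $\widetilde N\vt B$ and dominates $WW^*$. It equals~$I$, because $N\vt B$ acts faithfully on~$\cH$. Hence $\bigvee_nu_ne_yu_n^*=I$ almost everywhere, and almost every $\pi_{k,y}$ is faithful.

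It remains to fit these representations together. Take the further generators $a_1,a_2,\dots$ to be self-adjoint, and write them as integrals of self-adjoint operators $a_j(y)$. Fix indices $k_1,\dots,k_m$, a rational $t>0$, and a non-commutative polynomial $w$ in $2m$ variables over $\bbQ+i\bbQ$. The tuples of contractions $x_j\in N_{k_j}$ with
$$
\norm{w(x_1,\dots,x_m,a_1,\dots,a_m)}\le t
$$
form a separable metrizable space in the strong topology. For $y$ outside a null set,
$$
\bignorm{w\bigl(\pi_{k_1,y}(x_1),\dots,\pi_{k_m,y}(x_m),a_1(y),\dots,a_m(y)\bigr)}\le t
$$
holds on a countable dense set of these tuples. It then holds for all of them, since products and normal representations are strongly continuous on bounded sets. There are only countably many choices of the indices, $t$ and~$w$. So, outside a single null set, the maps $\pi_{k,y}$ and $a_j\mapsto a_j(y)$ extend to a contractive $*$-homomorphism of the algebra generated by their domains, and hence of~$\cA$.
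\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cA_0\subseteq\cA$ be a separable $C^*$-algebra containing the further generators and a weakly dense subalgebra of each~$N_k$. Every representation of $\cA$ that is normal on the $N_k$ has the same commutant as its restriction to~$\cA_0$. By Mautner's theorem \cite[8.5.1]{Dix77}, almost all components of a decomposition of $\cA_0$ are irreducible if and only if the diagonal algebra is a masa in~$M'$. So Lemma~\ref{disintegrate} shows that (2) and (3) are equivalent. A masa of $M'$ contains the centre $Z$ of~$M$, so (2) implies~(1).

Assume (1). We first reduce to abelian algebras. Spatially, $N_k=\bigoplus_mC_m\vt\mathcal B(\ell^2_m)$ with each $C_m$ abelian. Put $D_k=\bigoplus_mC_m\vt\ell^\infty_m$. If $B\subseteq N_k'$ is abelian and acts as $B_m\otimes I$ on the $m$-th summand, then
$$
N_k\vee B=\bigoplus_m(C_m\vee B_m)\vt\mathcal B(\ell^2_m),\qquad D_k\vee B=\bigoplus_m(C_m\vee B_m)\vt\ell^\infty_m .
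$$
Thus $B$ is independent of $N_k$ if it is independent of~$D_k$, and $(N_k\vee B)'$ is properly infinite if $(D_k\vee B)'$ is. Let $d_k$ be a self-adjoint generator of~$D_k$, with scalar spectral measure~$\mu_k$.

Apply Lemma~\ref{disintegrate}(2) to~$Z$. We get representations $\sigma_z$, faithful and normal on each~$D_k$, for which $M_z=\sigma_z(\cA)''$ is a factor and $M'=\int^\oplus M_z'\,dz$. Treating each dimension separately and removing a null set, we may suppose that they act on one space, and that $\sigma_z(a)$ is a Borel function of $z$ for $a\in\cA_0$ and for $a=d_k$. Fix a faithful normal state on the algebra of all operators on that space, and compute distributions in this state. Consider the pairs $(z,b)$, where $b\in M_z'$ is a self-adjoint contraction, such that
\begin{enumerate}
\item[(a)] $\{b\}'\cap M_z'=\{b\}''$;
\item[(b)] for each $k$, the joint distribution of $\sigma_z(d_k)$ and $b$ is equivalent to the product of $\mu_k$ with the distribution of~$b$.
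\end{enumerate}
They form a Borel set. For (a), this is because generation, commutants and intersections are Borel operations on von Neumann algebras \cite[Section~IV.8]{Tak1}. For (b), it is because equivalence of measures is a Borel relation \cite[17.39]{Kec95}. Every $z$ occurs in such a pair. Indeed, if $M_z$ is of type I, it is independent of its commutant, and a generator of any masa of $M'_z$ will do. Otherwise we use Theorem~\ref{masa}.

The selection theorem gives a measurable choice $b(z)$. Let $B$ be generated by $Z$ and $b=\int^\oplus b(z)\,dz$. Then $B=\int^\oplus\{b(z)\}''\,dz$ is a masa in $M'$ by~(a). By (b) and Fubini's theorem, the joint distribution of $d_k$ and $(z,b)$ is equivalent to the product of $\mu_k$ with the distribution of $(z,b)$. So $B$ is independent of $D_k$, and (2) holds.

Suppose finally that $M$ has no type I summand. By Theorem~\ref{masa}, we can select along with $b(z)$, for each~$k$, two isometries with orthogonal ranges that commute with $\sigma_z(d_k)$ and~$b(z)$. Then $(D_k\vee B)'$ is properly infinite, and so is $(N_k\vee B)'$. Two isometries with orthogonal ranges in the latter algebra lie in $N_k'$, and almost all their components lie in $\pi_y(N_k)'$. Hence these commutants are properly infinite as well. On separable spaces, an isomorphism between von Neumann algebras with properly infinite commutants is spatial \cite[Section~V.3]{Tak1}. This gives the last assertion.
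\end{proof}

The statement in the introduction is the case $N_k=\pi(C_k)''$, with a dense sequence in the range of $\pi$ as the further generators.

Let us return to partial isometries. Let $\cS_0$ be a countable self-adjoint semigroup of partial isometries containing~$I$. Its projections generate an abelian von Neumann algebra $D=L^\infty(\Omega,\mu)$. The projections $\chi_A$ of $D$ form the \emph{enveloping band} of~$\cS_0$, and together with $\cS_0$ they generate a self-adjoint semigroup $\cS$ of partial isometries \cite[Theorem~2.5]{PR13}. We call such an $\cS$ \term{countably based}. Every self-adjoint semigroup of partial isometries has a countable self-adjoint subsemigroup with the same enveloping band and the same commutant, so all the spatial structures of~\cite{PR13} occur in this way.

For $T\in\cS$ write $T^*T=\chi_{X_T}$ and $TT^*=\chi_{Y_T}$. By \cite[Theorem~3.1 and Remark~3.3]{PR13},
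$$
T=U_T\cdot\int_{X_T}^\oplus T_t\,d\mu(t),\qquad(U_Tf)(t)=w_T(t)f(\varphi_T^{-1}(t)),
$$
with each $T_t$ unitary. The non-singular bijection $\varphi_T:X_T\to Y_T$ is determined by
\begin{equation}\label{covariance}
T\chi_A=\chi_{\varphi_T(A\cap X_T)}T ,
\end{equation}
and $w_T$ is the positive weight that makes $U_T$ isometric. We say that a $*$-representation of $\cS$ \term{lives on} $(\Omega,\mu)$ if its restriction to the enveloping band extends to a faithful normal unital representation of~$D$.

\begin{theorem}\label{semigroups}
A countably based semigroup $\cS$ is a direct integral of irreducible representations living on $(\Omega,\mu)$ if and only if the centre of $\cS''$ is independent of~$D$. In particular, this is so when $\cS$ generates a factor.

If the condition holds and $\cS''$ has no type {\rm I} summand, then $\cH=L^2(\Omega,\ell^2)$, and the components can be chosen to act on $L^2(\Omega,\ell^2)$ by
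$$
\pi_y(T)=U_T\cdot\int_{X_T}^\oplus T_{t,y}\,d\mu(t)\qquad(T\in\cS),
$$
with each $T_{t,y}$ unitary. Thus only the fields of unitaries change.
\end{theorem}
\begin{proof}
For sufficiency, apply Theorem~\ref{main} to the $C^*$-algebra generated by $D$ and~$\cS_0$. Conversely, the diagonal algebra of such a decomposition is independent of $D$ by Lemma~\ref{disintegrate}(1). The components are irreducible on the countable set~$\cS_0$, so this algebra is a masa in $\cS'$ and contains the centre.

If there is no type I summand, the proof of Theorem~\ref{main} shows that $D$ has uniform infinite multiplicity on $\cH$ and on every~$\cH_y$. Identify these spaces with $L^2(\Omega,\ell^2)$. Both $U_T$ and $\pi_y(T)$ satisfy~\eqref{covariance}, and they have the same initial and final projections. So $U_T^*\pi_y(T)$ is a unitary on $L^2(X_T,\ell^2)$ commuting with~$D$, and hence an integral of unitaries.
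\end{proof}

Call $\cS$ \term{ergodic} if $D\cap\cS'=\bbC I$. This is necessary for an irreducible representation to live on $(\Omega,\mu)$. The next example shows that it does not imply the condition of Theorem~\ref{semigroups}.

\begin{example}
Let $J$ be the disjoint union of $\bbN$ and $\bbN\times\bbN$. In $\bigotimes_JM_2(\bbC)$, consider the semigroup consisting of $0$, $I$ and the finite tensor products of matrix units. For $y\in Y=\{1,-1\}^{\bbN}$, let $\pi_y$ be the irreducible representation given by the product vector whose factors at $k$ and at $(k,l)$ are, respectively,
$$
\tfrac12\bigl(\sqrt{2+y_k},\sqrt{2-y_k}\bigr)\quad\mbox{and}\quad\tfrac1{\sqrt2}(1,y_k).
$$
Let $\cS_0$ be the image of the semigroup under $\int^\oplus\pi_y\,d\nu(y)$, where $\nu$ is the fair coin measure. The matrices $E_{12}+E_{21}$ placed at $(k,l)$ converge weakly, as $l\to\infty$, to multiplication by~$y_k$. So the centre contains $L^\infty(Y,\nu)$. The spectral measure of the diagonal matrices in $\pi_y$ is a product measure $\mu_y$ on $\Omega=\{1,2\}^J$. The average $\mu=\int\mu_y\,d\nu(y)$ is the fair coin measure, so $\cS$ is ergodic by the zero--one law. However, every $\mu_y$ is singular to $\mu$ by the law of large numbers. Hence the centre is not independent of~$D$.
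\end{example}

This cannot happen in the presence of a suitable conditional expectation.

\begin{proposition}\label{expectation}
Let $\cS$ be countably based and ergodic. Suppose that there is a faithful normal conditional expectation $E:\cS''\to D$ with $E(TaT^*)=TE(a)T^*$ for all $T\in\cS$ and $a\in\cS''$. Then the centre of $\cS''$ is independent of~$D$. If $\mu$ has no atoms, then $\cS''$ has no type {\rm I} summand.
\end{proposition}
\begin{proof}
For central $a$ we have $TE(a)T^*=E(aTT^*)=E(a)TT^*$. Multiplying on the right by $T$ gives $TE(a)=E(a)T$, so $E(a)$ is a scalar. Therefore the faithful normal state $\theta=\mu\circ E$ is a product state on $D$ and the centre, and they are independent.

In the central decomposition, almost every factor $M_z$ contains an isomorphic copy of~$D$, by Lemma~\ref{disintegrate}(2). Since $D$ centralizes~$\theta$, this copy centralizes a faithful normal state~$\theta_z$. If $M_z$ is of type I, the eigenspaces of the density operator of $\theta_z$ give finite-dimensional normal representations of~$D$. Then $\mu$ has an atom.
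\end{proof}

A \emph{discrete measured groupoid} is a standard Borel groupoid with countable fibres, together with a quasi-invariant measure on its unit space. Non-singular actions of countable groups and countable measured equivalence relations are examples. For their projective representations, see \cite{FM77,Ram76,Ren80}.

\begin{corollary}\label{groupoids}
Let $\cG$ be an ergodic discrete measured groupoid over $(\Omega,\mu)$, and let $c$ be a Borel $2$-cocycle on $\cG$ with values in~$\bbT$. The regular $c$-representation of $(\cG,\mu)$ is a direct integral of irreducible $c$-representations of $(\cG,\mu)$. In particular, these exist and separate bisections modulo null sets. If $\mu$ has no atoms, there are uncountably many inequivalent ones with infinite-dimensional fibres.
\end{corollary}
\begin{proof}
We may take $c$ normalized. Cover $\cG$ by a countable inverse monoid of Borel bisections whose idempotents generate the $\sigma$-algebra of~$\Omega$. The twisted left translations $\lambda(\beta)$ by these bisections, and their adjoints, generate a countable semigroup $\cS_0$ on $L^2(\cG)$. Each of its members is some $\lambda(\beta)$ times a unitary of $D=L^\infty(\Omega,\mu)$, and so is a partial isometry. Restriction of convolution kernels to the unit space is the standard expectation onto~$D$, and it satisfies the hypothesis of Proposition~\ref{expectation}.

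Theorem~\ref{main} gives irreducible components $\pi_y$ of the $C^*$-algebra generated by $\cS_0$ and~$D$. As in Theorem~\ref{semigroups}, $\pi_y(\lambda(\beta))$ is a weighted composition operator times a field of unitaries. The twisted multiplication rule for the $\lambda(\beta)$ is an identity in this $C^*$-algebra. So is the agreement of $\lambda(\beta)$ and $\lambda(\beta')$ over the source of $\beta\cap\beta'$. Both are preserved by~$\pi_y$, so the countably many fields fit together, almost everywhere, into a $c$-representation of~$\cG$. The last assertion follows from Proposition~\ref{expectation} and Theorem~\ref{semigroups}, since an integral of irreducible representations from countably many classes is of type~I.
\end{proof}

We now turn to groups of unitaries, beginning with Mackey's question.

\begin{corollary}\label{mackey}
Let $G$ be a second countable locally compact group, and let $K,K_1,K_2,\dots$ be closed subgroups of type~{\rm I}.
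\begin{enumerate}
\item Every factor representation $\pi$ of $G$ of type {\rm II} or {\rm III} is a direct integral of irreducible representations whose restrictions to each $K_j$ are unitarily equivalent to $\pi|_{K_j}$.
\item Up to quasi-equivalence, the irreducible representations and the factor representations of $G$ have the same restrictions to~$K$.
\item If $K$ is open and normal, these restrictions are, up to quasi-equivalence, exactly the representations whose measure class on $\widehat K$ is quasi-invariant and ergodic under~$G$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} to the $C^*$-algebra generated by $\pi(L^1(G))$ and the algebras $N_j=\pi(K_j)''$. Almost every $\pi_y\circ\pi$ is non-degenerate and irreducible on $L^1(G)$, and so comes from an irreducible representation of~$G$. That representation takes $h\in K_j$ to $\pi_y(\pi(h))$, because $\pi_y$ preserves the identities $\pi(h)\pi(f)=\pi(\delta_h*f)$. This proves~(1). A factor representation of type I is a multiple of an irreducible one, so (2) follows.

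In (3), the necessity of the condition is classical~\cite{Mac58}. Suppose that $\sigma$ satisfies it, and let $\pi$ be the representation of $G$ induced from~$\sigma$. All conjugates of $\sigma$ are quasi-equivalent to~$\sigma$, and hence so is $\pi|_K$. Also, $\pi(G)''$ is a twisted crossed product of $N=\pi(K)''$ by the countable group $G/K$. Thus it has a faithful normal $G$-equivariant conditional expectation $E$ onto~$N$. If $a$ is central in $\pi(G)''$, then $E(a)$ is a $G$-invariant element of the centre of~$N$, and so a scalar. For a faithful normal state $\theta$ on $N$, the state $\theta\circ E$ is therefore a faithful product state on $N$ and the centre. So Theorem~\ref{main} applies. As above, it gives irreducible representations of $G$ whose restrictions to $K$ are quasi-equivalent to~$\sigma$.
\end{proof}

Without local compactness, the components of a continuous representation need not be continuous. Theorem~\ref{main} allows us to preserve continuity along abelian subgroups, and this is often enough.

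\begin{corollary}\label{polish}
Let $G$ be a Polish group which is algebraically generated by countably many abelian subgroups. Then every continuous unitary factor representation $\pi$ of $G$ is a direct integral of continuous irreducible representations.
\end{corollary}
\begin{proof}
We may take the abelian subgroups $A_k$ to be closed. The $C^*$-algebra generated by the algebras $N_k=\pi(A_k)''$ contains $\pi(G)$. So Theorem~\ref{main} gives irreducible representations $\pi_y\circ\pi$ of $G$ that are strongly continuous on every~$A_k$. The graph of $\pi_y\circ\pi$ is a countable union of continuous images of the Polish spaces $A_{k_1}\times\dots\times A_{k_m}$, so it is analytic. A map with analytic graph is Borel, and a Borel homomorphism between Polish groups is continuous \cite[14.12 and 9.10]{Kec95}.
\end{proof}

\begin{example}
Let $X$ be a compact metric space and let $L$ be a Lie group whose Lie algebra has basis $v_1,\dots,v_n$. The identity component of the current group $C(X,L)$ is generated by the $n$ abelian groups $\{\exp(fv_j):f\in C(X,\mathbb R)\}$, as one sees from coordinates of the second kind. So Corollary~\ref{polish} applies to it.

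The Heisenberg group of a Hilbert space $V$ is generated by two abelian subgroups. Hence every continuous factor representation of the canonical commutation relations over $V$ is an integral of irreducible ones that are defined and continuous on all of~$V$. For general cyclic regular representations over an inner product space, Schaflitzel~\cite{Sch90} obtained irreducible components defined on varying subspaces, and showed that they cannot always be defined on the whole space.
\end{example}

\begin{remark}
Some hypothesis on $G$ is needed in Corollary~\ref{polish}. Let $G$ be the unitary group of a II$_1$ factor~$R$, with the strong topology, and suppose that its representation on $L^2(R)$ is an integral of continuous irreducible representations. Let $A$ be a separable, unital, weakly dense $C^*$-subalgebra of~$R$. Almost every component agrees on the unitaries of $A$ with a $*$-representation of~$A$. A self-adjoint contraction $a$ is the real part of the unitary $a+i(I-a^2)^{1/2}$, so this representation is strongly continuous on self-adjoint contractions. It therefore extends to a normal irreducible representation of~$R$, which is impossible.
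\end{remark}

We end with a consequence in which no direct integral appears: a subalgebra of type I cannot tell a factor state of type II or III from a pure state.

\begin{corollary}
Let $\varphi$ be a factor state of type {\rm II} or {\rm III} on a separable $C^*$-algebra~$A$, and let $C\subseteq A$ be a $C^*$-subalgebra of type~{\rm I}. Then some pure state of $A$ agrees with $\varphi$ on~$C$.
\end{corollary}
\begin{proof}
Let $\pi$ be the GNS representation of~$\varphi$, with cyclic vector~$\xi$. By Theorem~\ref{main} there are an irreducible representation $\sigma$ of $A$ and a unitary $W$ with $\sigma(x)=W\pi(x)W^*$ for all $x\in C$. The vector state of $\sigma$ at $W\xi$ is the required pure state.
\end{proof}

\end{document}
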